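\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\con}{\mathfrak c}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ba}{{\rm Ba}}
\newcommand{\algb}{\mathfrak B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\title[A $C(K)$ space without weak Baire measurable norms]{A $C(K)$ space with weak$^*$ separable dual and no weak Baire measurable equivalent norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in ZFC a zero-dimensional compact space $K$ such that $C(K)^*$ is $w^*$-separable, yet no equivalent norm on $C(K)$ is measurable for the weak Baire $\sigma$-algebra. In particular, no equivalent norm has a $w^*$-separable dual ball. This strengthens a theorem of Avil\'es, Plebanek and Rodr\'iguez. We also prove that in their example the supremum norm is measurable. Hence measurability of the supremum norm lies strictly between $w^*$-separability of the dual ball and $w^*$-separability of the dual, which solves their problem.
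\end{abstract}

\maketitle

\section{Introduction}

For a Banach space $X$, let $\Ba(X,w)$ be the $\sigma$-algebra generated by $X^*$. By a theorem of Edgar~\cite{Edg}, it is the Baire $\sigma$-algebra of the weak topology. We are concerned with four conditions on a compact Hausdorff space $K$:
\begin{itemize}
\item[(a)] $B_{C(K)^*}$ is $w^*$-separable;
\item[(b)] the supremum norm is $\Ba(C(K),w)$-measurable;
\item[(c)] some equivalent norm on $C(K)$ is $\Ba(C(K),w)$-measurable;
\item[(d)] $C(K)^*$ is $w^*$-separable.
\end{itemize}
They are related by
\begin{center}
(a) $\Longrightarrow$ (b) $\Longrightarrow$ (c) $\Longrightarrow$ (d).
\end{center}
For the last implication, note that a weak Baire set is determined by countably many functionals, and those which determine $\{0\}$ separate points.

Talagrand~\cite{TalSep} showed under CH that (d) does not imply (a). Avil\'es, Plebanek and Rodr\'iguez \cite[Theorem~2.1]{APR} obtained the same conclusion in ZFC, with a zero-dimensional space that we shall call $K_0$. They asked whether (b) is equivalent to (a) or to (d), and whether $K_0$ satisfies (b); see \cite[Section~3.3, Problem~(A)]{APR} and \cite[Problem~2.3]{RodOpen}. Their partial results give the relative measurability of the norm on a dense subset of $C(K_0)$ and, if $\con$ is a Kunen cardinal, on the simple functions. For general Banach spaces the corresponding equivalences were disproved by Rodr\'iguez~\cite{RodBalls}, using renormings of $\ell^\infty$ and of Johnson--Lindenstrauss spaces.

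In Section~\ref{example} we prove in ZFC that (d) does not even imply (c) (Theorem~\ref{main}). The main tool is Theorem~\ref{embed}: a subspace of $L^\infty(\mu)$ which is isomorphic to a subspace of $\ell^\infty$ embeds \emph{isometrically} into a $C(K)$ space satisfying (d).

In Section~\ref{norm} we show that (b) and (d) are equivalent for adequate compacta (Theorem~\ref{adequate}). Therefore $K_0$ satisfies (b) but not (a), and both of the proposed equivalences fail. We also answer Problem~(B) of~\cite{APR}, on dense subspaces, and the part of Problem~(C) which asks whether $g\mapsto g^2$ is measurable on $C(K_0)$.

Section~\ref{sharp} shows that, in Theorem~\ref{embed}, embeddability into $\ell^\infty$ cannot be weakened to $w^*$-separability of the dual.

\subsection*{Terminology}
Banach spaces are real, and $P(K)$ is the set of Radon probabilities on $K$. Let $\cS$ be the class of compact spaces satisfying (d). Thus $K\in\cS$ if and only if some sequence in $P(K)$ separates the points of $C(K)$. In this case $|C(K)|\le\con$, and a weighted sum of the sequence is a strictly positive measure on $K$. A compact space belongs to $\cS$ whenever it has countably many closed subspaces from $\cS$ with dense union.

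Given a set $\Gamma$, we write $\lambda$ for the usual product probability on $\{-1,1\}^\Gamma$, $r_\gamma$ for the coordinate functions and $\algb_\Gamma$ for the measure algebra. Every element of $L^1(\lambda)$ depends on countably many coordinates. We use the following forms of the theorems of Maharam (see \cite[\S332]{Fre}) and of Yosida and Hewitt~\cite{YH}.

\begin{fact}\label{maharam}
If a probability algebra is completely generated by at most $\con$ elements and $|\Gamma|=\con$, then it admits a measure preserving embedding into $\algb_\Gamma$.
\end{fact}

\begin{fact}\label{yh}
Let $m\ge0$ be a finite, finitely additive measure on $\algb_\Gamma$. There is $0\le h\in L^1(\lambda)$, with $\int h\,d\lambda\le\|m\|$, such that for every $\eps>0$ some $b\in\algb_\Gamma$ satisfies $\lambda(b)>1-\eps$ and $m(a)=\int_a h\,d\lambda$ for all $a\sub b$.
\end{fact}

\section{The example}\label{example}

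Our main result is the following.

\begin{theo}\label{main}
There is a zero-dimensional compact space $K$ such that $C(K)^*$ is $w^*$-separable and every set in $\Ba(C(K),w)$ with nonempty norm interior is unbounded. Consequently, no equivalent norm on $C(K)$ is $\Ba(C(K),w)$-measurable, and none has a $w^*$-separable dual ball.
\end{theo}

The proof has three ingredients: an embedding theorem, a passage to zero-dimensional spaces, and a pair of subsets of $\ell^\infty$ that no weak Baire set separates. The induction in Step~3 below is modelled on the minimal support argument in the proof of \cite[Theorem~2.1]{APR}.

\begin{theo}\label{embed}
For a Banach space $X$ isomorphic to a subspace of $\ell^\infty$, the following are equivalent:
\begin{enumerate}
\item[(i)] $X$ embeds isometrically into $C(K)$ for some $K\in\cS$;
\item[(ii)] $X$ embeds isometrically into $L^\infty(\mu)$ for some probability $\mu$.
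\end{enumerate}
\end{theo}

\begin{proof}
For (i)$\Rightarrow$(ii), take a strictly positive $\mu\in P(K)$.

Assume (ii). Since $|X|\le\con$, Fact~\ref{maharam} lets us suppose that $X\sub L^\infty(\lambda)$, where $\lambda$ lives on $\{-1,1\}^\Gamma$ and $|\Gamma|=\con$. Fix an isomorphic embedding $T:X\to\ell^\infty$ with $\|T\|\le1$ and put $D:=T^*(B_{(\ell^\infty)^*})\sub B_{X^*}$. This set is convex, $w^*$-compact and $w^*$-separable. As $T^*$ is onto, $D$ is a norm neighbourhood of $0$, so its norm interior is dense in it. Unless we mention the norm, subsets of $X^*$ carry the $w^*$-topology.

\smallskip
{\sc Step 1.} For a finitely supported $t\in[-1,1]^\Gamma$, define $z_t\in B_{X^*}$ by means of a Riesz product:
\begin{equation}\label{riesz}
 z_t(x):=\int x\prod_{\gamma}(1+t_\gamma r_\gamma)\,d\lambda
 =\sum_{F}\widehat x(F)\prod_{\gamma\in F}t_\gamma .
\end{equation}
Here $F$ ranges over the finite subsets of $\Gamma$ and $\widehat x(F):=\int x\prod_{\gamma\in F}r_\gamma\,d\lambda$. On the set of those $t$ supported by a given finite set, $t\mapsto z_t$ is norm continuous.

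Let $R$ be the closure of the set of all $z_t$. The averages of $x$ over cylinders are among the numbers $z_t(x)$, so martingale convergence gives $\|x\|=\sup_{z\in R}|z(x)|$. Put
\[
 K(s):=sD+(1-s)R\quad(0<s<1),\qquad K:=\overline{\bigcup_{k\ge2}K(1/k)}.
\]
Then $R\sub K\sub B_{X^*}$, and hence $X$ embeds isometrically into $C(K)$. It suffices to prove that $K(s)\in\cS$ for each $s$. Fix $s$ and write $p(y,t):=sy+(1-s)z_t$.

\smallskip
{\sc Step 2.} The space $M:=D\times[0,1]\times[-1,1]^\Gamma$ is separable, by the Hewitt--Marczewski--Pondiczery theorem. We shall define an operator $\Phi:C(K(s))\to C(M)$.

For $\eps\in[0,1]$, let $\theta=(\theta_\gamma)_{\gamma\in\Gamma}$ be independent random variables, equal to $1$ with probability $\eps/(1+\eps)$ and to $-\eps$ with probability $1/(1+\eps)$. They have mean zero. For a finite $J\sub\Gamma$ and $g\in C(K(s))$ put
\[
 \Phi_Jg(y,\eps,t):=\E\,g\bigl(p(y,\theta t1_J)\bigr),
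\]
where the product $\theta t1_J$ is taken coordinatewise. The expectation is a finite sum of continuous functions of $(y,\eps,t)$. So $\Phi_J:C(K(s))\to C(M)$ is an operator of norm one.

The products $\prod_{\gamma\in F}\theta_\gamma$ are pairwise orthogonal and bounded by $1$. Hence \eqref{riesz} yields, for $J\sub J'$ and $x\in X$,
\[
 \E\,\bigl|z_{\theta t1_{J'}}(x)-z_{\theta t1_J}(x)\bigr|^2\le\sum_{F\not\sub J}\widehat x(F)^2 .
\]
The right-hand side does not depend on $(\eps,t)$ and tends to $0$ as $J$ increases. If $g$ is a polynomial in finitely many elements of $X$, then it is a Lipschitz function of them on $K(s)$, and so the net $(\Phi_Jg)_J$ is uniformly Cauchy. Such polynomials are dense in $C(K(s))$. Therefore $\Phi g:=\lim_J\Phi_Jg$ exists in $C(M)$ for every $g$, and $\|\Phi\|\le1$.

\smallskip
{\sc Step 3.} We claim that $\Phi$ is one-to-one. Let $\Phi g=0$. We prove by induction on the size of the finite support $F$ of $t$ that
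\begin{equation}\label{vanish}
 g(p(y,t))=0\quad\text{for all }y\in D.
\end{equation}
By continuity we may take $y$ in the norm interior of $D$. For $0<\eps\le1$ and $G\sub F$, let $t^G:=t1_G-\eps t1_{F\sm G}$. Then
\begin{equation}\label{sum}
 0=\Phi g(y,\eps,t)=\sum_{G\sub F}\frac{\eps^{|G|}}{(1+\eps)^{|F|}}\,g(p(y,t^G)).
\end{equation}
For $F=\emptyset$ this is \eqref{vanish}. In general we have $p(y,t^G)=p(y_G,t1_G)$, where
\[
 y_G:=y+\frac{1-s}{s}\,(z_{t^G}-z_{t1_G}).
\]
As $\eps\to0$, each $y_G$ tends to $y$ in norm. Fix $\eps>0$ so small that all $y_G$ lie in $D$. By the inductive hypothesis, the terms of \eqref{sum} with $G\ne F$ vanish. The remaining term gives \eqref{vanish}.

The points $p(y,t)$ are dense in $K(s)$, so $g=0$ and the claim is proved. Composing $\Phi$ with the evaluations at a countable dense subset of $M$, we get countably many functionals which separate the points of $C(K(s))$.
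\end{proof}

For the second ingredient we need Milutin's lemma (see~\cite{Pel}).

\begin{fact}\label{milutin}
There are a continuous surjection $\pi:2^\N\to[0,1]$ and a $w^*$-continuous map $u:[0,1]\to P(2^\N)$ such that $u(s)$ is concentrated on $\pi^{-1}(s)$ for every $s$.
\end{fact}

\begin{lem}\label{zerodim}
Every $K\in\cS$ is a continuous image of a zero-dimensional $L\in\cS$.
\end{lem}

\begin{proof}
We may assume that $K\sub[0,1]^\Gamma$ with $|\Gamma|\le\con$. Let $\mathcal C$ be the countable discrete space of all clopen subsets of $2^\N$. For $A\in\mathcal C$, let $u_A(s)$ be the probability obtained by normalizing $(1+1_A)u(s)$. It depends continuously on $s$.

For $z\in K$ and $\mathbf A=(A_\gamma)\in\mathcal C^\Gamma$, let $u_{\mathbf A}(z)$ be the Radon product of the measures $u_{A_\gamma}(z_\gamma)$. Its support is $L_z:=\prod_\gamma{\rm supp}\,u(z_\gamma)$. The map $(z,\mathbf A)\mapsto u_{\mathbf A}(z)$ is $w^*$-continuous, as one sees by evaluating at clopen boxes. Let $L$ be the closure of $\bigcup_{z\in K}L_z$ in $(2^\N)^\Gamma$. Applying $\pi$ in each coordinate maps $L$ onto $K$.

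Take a sequence $(\nu_n)$ in $P(K)$ separating the points of $C(K)$ and a countable dense set $\mathcal A\sub\mathcal C^\Gamma$. Suppose that $g\in C(L)$ satisfies
\[
 \int_K u_{\mathbf A}(z)(g)\,d\nu_n(z)=0\quad\text{for all }n\in\N,\ \mathbf A\in\mathcal A .
\]
Then $u_{\mathbf A}(z)(g)=0$ for all $z\in K$ and $\mathbf A\in\mathcal A$, and hence for all $\mathbf A\in\mathcal C^\Gamma$. The measure $1_Au(s)$ is a linear combination of $u_A(s)$ and $u_\emptyset(s)=u(s)$. By multilinearity, the integral of $g$ over any clopen box with respect to $\bigotimes_\gamma u(z_\gamma)$ is zero. Thus $g$ vanishes on every $L_z$, and $g=0$.
\end{proof}

We turn to the third ingredient. Identify $\N$ with the disjoint union of the finite sets $I_n:=\{-1,1\}^{\{0,1\}^n}$, and let $m_n$ be the uniform probability on $I_n$. Fix a free ultrafilter $\mathcal U$ and put
\[
 m(A):=\lim_{n\to\mathcal U}m_n(A),\qquad d(A):=\sup_n m_n(A)\qquad(A\sub\N).
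\]
Note that $d$ is countably subadditive. For $\alpha\in2^\N$ define $w_\alpha\in\ell^\infty$ by $w_\alpha(i):=i(\alpha|n)$ for $i\in I_n$. Any finitely many distinct $w_\alpha$ are orthonormal in $L^2(m_n)$ for all large $n$.

Step~1 of the next proof extends an idea from \cite[Section~3]{APRBaire}, where countably many ultrafilters are captured by a set of small density. Step~3 is the category argument familiar from Talagrand's work on filters~\cite{TalFil}.

\begin{lem}\label{insep}
Let $E\in\Ba(\ell^\infty,w)$ contain every $x\in B_{\ell^\infty}$ with $m(x^2)=0$. Then $E$ contains some $x$ with $m(x^2)\ge1/2$.
\end{lem}

\begin{proof}
Write $E=\{x:(\nu_k(x))_k\in H\}$, where $\nu_k\in(\ell^\infty)^*$ and $H\sub\R^\N$ is Borel. Decompose $\nu_k=a_k+\tau_k$, where $a_k\in\ell^1$ and $\tau_k$ is a finitely additive measure vanishing on finite sets. The finite measure
\[
 \tau:=m+\sum_k2^{-k}\frac{|\tau_k|}{1+\|\tau_k\|}
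\]
also vanishes on finite sets.

\smallskip
{\sc Step 1.} There is $B\sub\N$ such that $d(B)\le1/2$ and $\tau(A\sm B)\to0$ as $d(A)\to0$.

Indeed, let $s_j:=\sup\{\tau(A):d(A)\le2^{-j}\}$. This sequence is nonincreasing, hence convergent. Choose $B_j$ with $d(B_j)\le2^{-j}$ and $\tau(B_j)\ge s_j-2^{-j}$, and set $B:=\bigcup_{j\ge2}B_j$. If $j\ge2$ and $d(A)\le2^{-j}$, then
\[
 \tau(A\sm B)=\tau\bigl((A\sm B)\cup B_j\bigr)-\tau(B_j)\le s_{j-1}-s_j+2^{-j}.
\]

\smallskip
{\sc Step 2.} There is $v\in\{-1,0,1\}^\N$ such that $m(v^2)\ge1/2$ and $\tau_k(v)=0$ for all $k$.

Put $v_\alpha:=w_\alpha1_{\N\sm B}$, so that $m(v_\alpha^2)\ge1/2$. It is enough to show that, for fixed $k$ and $\delta>0$, only finitely many $\alpha$ satisfy $|\tau_k(v_\alpha)|\ge\delta$. Otherwise, for every $p\in\N$ there is an average $f=\frac1p\sum_{l\le p}\pm w_{\alpha_l}$, with distinct $\alpha_l$, such that $\tau_k(f1_{\N\sm B})\ge\delta$. For large $n$ we have $m_n(f^2)=1/p$. By Chebyshev's inequality, $\{|f|>p^{-1/4}\}$ differs by a finite set from a set $A_p$ with $d(A_p)\le p^{-1/2}$. Hence
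\[
 \delta\le p^{-1/4}\|\tau_k\|+|\tau_k|(A_p\sm B),
\]
which contradicts Step~1 for large $p$.

\smallskip
{\sc Step 3.} Give $\Omega:=\{-1,0,1\}^\N$ the product topology, and for $u\in\Omega$ let
\[
 \Omega_u:=\{x\in\Omega:\tau(\{i:x(i)\ne u(i)\})=0\}.
\]
Then $\Omega_u$ meets every set $G\sub\Omega$ which is comeager in some nonempty open set $O$.

We may assume that $O$ consists of all points agreeing with a pattern $\xi_0$ on a finite set $J_0$, and that $G\supseteq\bigcap_lO_l$, where the sets $O_l$ are decreasing, open and dense in $O$. Choose recursively finite sets $J_l$, disjoint from the previous ones, and patterns $\xi_l$ on $J_l$, so that every $x\in O$ extending $\xi_l$ belongs to $O_l$. This is done by treating, one after another, the finitely many possible restrictions of $x$ to $J_0\cup\dots\cup J_{l-1}$.

As $N$ runs over an uncountable almost disjoint family of infinite subsets of $\N$, the sets $\bigcup_{l\in N}J_l$ have pairwise finite intersections. So one of them is $\tau$-null. For this $N$, let $x$ extend $\xi_0$ and all $\xi_l$ with $l\in N$, and agree with $u$ elsewhere. Then $x\in G\cap\Omega_u$.

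\smallskip
{\sc Step 4.} The set $E':=\{x\in\Omega:(a_k(x))_k\in H\}$ is Borel, because each $a_k$ is continuous on $\Omega$. Every $\tau_k$ vanishes on $\Omega_0\cup\Omega_v$, so $E$ and $E'$ have the same trace on this set. By assumption $\Omega_0\sub E$, and hence $\Omega_0\sub E'$. Step~3 shows that $E'$ is not meager, so it is comeager in some nonempty open set. By Step~3 again, there is $x\in E'\cap\Omega_v$. Then $x\in E$ and $m(x^2)=m(v^2)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Regard $m$ as a Radon measure on $\beta\N$, and let $X_n$ be $\ell^\infty=C(\beta\N)$ with the equivalent norm
\[
 \|x\|_n:=\max\{\|x\|_\infty,\ n\|x\|_{L^\infty(m)}\}.
\]
It embeds isometrically into $\ell^\infty\oplus_\infty L^\infty(m)$, which is the $L^\infty$ space of a probability. By Theorem~\ref{embed}, $X_n$ embeds isometrically into $C(L_n)$ for some $L_n\in\cS$. The one-point compactification of the disjoint union of the spaces $L_n$ belongs to $\cS$. By Lemma~\ref{zerodim}, it is a continuous image of a zero-dimensional $K\in\cS$. We thus have linear isometric embeddings $j_n:X_n\to C(K)$ for all $n$.

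Let $E\in\Ba(C(K),w)$ have nonempty norm interior. Translations and dilations preserve $\Ba(C(K),w)$, so we may assume that $B_{C(K)}\sub E$. The set $j_n^{-1}(E)$ belongs to $\Ba(\ell^\infty,w)$ and satisfies the hypothesis of Lemma~\ref{insep}. Hence it contains some $x$ with $m(x^2)\ge1/2$. Then $j_nx\in E$ and $\|j_nx\|=\|x\|_n\ge n/\sqrt2$. Since $n$ is arbitrary, $E$ is unbounded.
\end{proof}

\begin{remark}
By Lemma~\ref{insep}, $\{x:m(x^2)=0\}\notin\Ba(\ell^\infty,w)$. So the map $g\mapsto g^2$ is not weak Baire measurable on $C(\beta\N)$, although $\beta\N$ is separable. This bears on Problem~(C) of~\cite{APR}, which asks for conditions making that map measurable.
\end{remark}

\section{Weak Baire measurability of the supremum norm}\label{norm}

\subsection{Measurability on adequate compacta}

We identify $2^\Gamma$ with the power set of a nonempty set $\Gamma$. A nonempty closed set $K\sub2^\Gamma$ is \emph{adequate} if it contains all subsets of each of its members. The finite members of such a $K$ are dense in it. In this subsection, measurability on $C(K)$ always refers to $\Ba(C(K),w)$.

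\begin{theo}\label{adequate}
For an adequate compact space $K\sub2^\Gamma$ with $|\Gamma|\le\con$, the following are equivalent:
\begin{enumerate}
\item[(i)] the supremum norm on $C(K)$ is measurable;
\item[(ii)] $C(K)^*$ is $w^*$-separable;
\item[(iii)] $K$ carries a strictly positive measure.
\end{enumerate}
If they hold, then $g\mapsto\phi\circ g$ is a measurable map of $C(K)$ into itself for every continuous $\phi:\R\to\R$.
\end{theo}

The bound on $|\Gamma|$ is harmless for (i)$\Leftrightarrow$(ii), since (ii) forces $|\bigcup K|\le\con$. The following lemma replaces the Kunen cardinal assumption of~\cite{APR}.

\begin{lem}\label{product}
Let $(A_\gamma)_{\gamma\in\Gamma}$ be measurable sets in a probability space $(\Omega,\mu)$, where $|\Gamma|\le\con$. There is a countably generated $\sigma$-algebra $\Sigma$ on $\Gamma$ such that, for every $n$, the function
\[
 (\gamma_1,\dots,\gamma_n)\mapsto\mu(A_{\gamma_1}\cap\dots\cap A_{\gamma_n})
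\]
is measurable for the product $\sigma$-algebra $\otimes_n\Sigma$.
\end{lem}

\begin{proof}
By Fact~\ref{maharam} we may assume that $\mu$ is the measure $\lambda$ on $\{-1,1\}^\R$. A clopen subset of this cube has the form $\{\omega:(\omega_{t_1},\dots,\omega_{t_k})\in H\}$, and we call $(k,H,t_1,\dots,t_k)$ a code for it. The codes form a standard Borel space $Y$, a countable disjoint union of spaces $\R^k$. The measure of the intersection of $n$ coded sets depends only on the numbers $k$, the sets $H$ and the equalities which hold between the reals involved. It is therefore a Borel function $f_n$ on $Y^n$.

Let $c_j(\gamma)\in Y$ code a clopen set whose symmetric difference with $A_\gamma$ has measure less than $1/j$. Let $\Sigma$ be generated by the maps $c_j:\Gamma\to Y$, $j\in\N$. The function in the statement equals $\lim_jf_n(c_j(\gamma_1),\dots,c_j(\gamma_n))$.
\end{proof}

The functionals and the inclusion--exclusion formula in Step~1 below generalize those of \cite[Section~3.1]{APR}. To pass from simple functions to all of $C(K)$, we enumerate in a measurable way the coordinates on which a function depends.

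\begin{proof}[Proof of Theorem~\ref{adequate}]
We have already noted that (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Let $\mu\in P(K)$ be strictly positive and let $\nu\in P(K)$ be arbitrary. We show that $g\mapsto\|g\|$ and $g\mapsto\nu(\phi\circ g)$ are measurable.

For a finite $r\sub\Gamma$ put $J(r):=\{X\in K:r\sub X\}$. Thus $\mu(J(r))>0$ if and only if $r\in K$. Apply Lemma~\ref{product} to the sets $J(\{\gamma\})$, once with $\mu$ and once with $\nu$. Take a sequence of subsets of $\Gamma$ which separates points and includes generators of both $\sigma$-algebras. Its characteristic functions identify $\Gamma$ with a subset of $2^\N$ in such a way that
\begin{equation}\label{borel}
 \mu(J(\{\gamma_1,\dots,\gamma_n\}))\ \text{ and }\ \nu(J(\{\gamma_1,\dots,\gamma_n\}))\ \text{ are Borel on }\Gamma^n.
\end{equation}
For a finite binary sequence $\sigma$, let $[\sigma]\sub2^\N$ be the set of its extensions. The traces on $\Gamma$ of the clopen subsets of $2^\N$ form a countable dense subset $\cZ$ of $2^\Gamma$.

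\smallskip
{\sc Step 1.} The map $(X,T)\mapsto X\cap T$ is continuous from $K\times2^\Gamma$ to $K$. So
\[
 Ug(T):=\int_Kg(X\cap T)\,d\mu(X)
\]
defines an operator $U:C(K)\to C(2^\Gamma)$. Write $\Delta_rf:=\sum_{q\sub r}(-1)^{|r\sm q|}f(q)$ for finite $r$. The sum $\sum_{q\sub r}(-1)^{|r\sm q|}g(X\cap q)$ equals $\Delta_rg$ if $r\sub X$, and is $0$ otherwise. Hence $\Delta_r(Ug)=\mu(J(r))\Delta_rg$ for finite $r\in K$, and M\"obius inversion gives
\begin{equation}\label{mobius}
 g(s)=\sum_{r\sub s}\frac{\Delta_r(Ug)}{\mu(J(r))}\quad\text{for every finite }s\in K.
\end{equation}

\smallskip
{\sc Step 2.} The functions
\[
 o_\sigma(g):=\sup\{|Ug(Z)-Ug(Z')|:Z,Z'\in\cZ,\ Z\triangle Z'\sub[\sigma]\}
\]
are measurable, and they do not increase when $\sigma$ is extended. For $k\in\N$ let
\[
 F_k(g):=\{\gamma\in2^\N:o_{\gamma|n}(g)\ge1/k\text{ for all }n\}.
\]
This is a finite subset of $\Gamma$. Indeed, by uniform continuity there is a finite $s\sub\Gamma$ such that $|Ug(T)-Ug(T')|\le1/(2k)$ whenever $T\cap s=T'\cap s$. If $\gamma\notin s$, then some $[\gamma|n]$ misses $s$, and so $\gamma\notin F_k(g)$.

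Suppose that $\gamma\in\Gamma$ lies in no $F_k(g)$, that is, $o_{\gamma|n}(g)\to0$. For $Z\in\cZ$, the sets $Z\cup(\Gamma\cap[\gamma|n])$ and $Z\sm[\gamma|n]$ converge to $Z\cup\{\gamma\}$ and $Z\sm\{\gamma\}$, so $Ug$ takes the same value at these two points. Since $\cZ$ is dense, $Ug$ does not depend on the coordinate $\gamma$. Thus $\Delta_r(Ug)=0$ whenever $\gamma\in r$. By \eqref{mobius} and the density of the finite members of $K$,
\begin{equation}\label{support}
 g(X)=g(X\cap S)\quad\text{whenever }X\in K\text{ and }\bigcup_kF_k(g)\sub S\sub\Gamma .
\end{equation}

\smallskip
{\sc Step 3.} By K\"onig's lemma, $F_k(g)$ meets $[\sigma]$ if and only if for every $n\ge|\sigma|$ some extension $\sigma'$ of $\sigma$ of length $n$ has $o_{\sigma'}(g)\ge1/k$. This is a measurable condition on $g$.

Let $\gamma_{k,\sigma}(g)$ be the lexicographically least element of $F_k(g)\cap[\sigma]$, or a fixed point of $\Gamma$ if that set is empty. Each initial segment of $\gamma_{k,\sigma}(g)$ is decided by finitely many of the above conditions, so $\gamma_{k,\sigma}:C(K)\to\Gamma$ is measurable. List these maps as $\gamma_1,\gamma_2,\dots$. As each $F_k(g)$ is finite, \eqref{support} applies to $S=\{\gamma_i(g):i\in\N\}$.

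\smallskip
{\sc Step 4.} For a finite $P\sub\N$ put $s_P(g):=\{\gamma_i(g):i\in P\}$. By \eqref{borel}, $\mu(J(s_P(g)))$ and $\nu(J(s_P(g)))$ are measurable functions of $g$. In particular, the set $\{g:s_P(g)\in K\}$ is measurable. The function
\[
 g\mapsto Ug(s_P(g))=\lim_nUg\Bigl(\Gamma\cap\bigcup_{i\in P}[\gamma_i(g)|n]\Bigr)
\]
is measurable too, because for fixed $n$ the argument on the right takes finitely many values, each on a measurable set.

Define $e_P(g):=g(s_P(g))$ if $s_P(g)\in K$, and $e_P(g):=0$ otherwise. Split $C(K)$ into finitely many measurable pieces according to the equalities among the points $\gamma_i(g)$, $i\in P$. Formula \eqref{mobius}, applied on each piece, shows that $e_P$ is measurable. By \eqref{support},
\[
 \|g\|=\sup_P|e_P(g)|,
\]
so the norm is measurable. Finally, \eqref{support} and dominated convergence give
\[
 \nu(\phi\circ g)=\lim_n\sum_{P\sub\{1,\dots,n\}}\phi(e_P(g))\,\nu(W_{n,P}(g)),
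\]
where $W_{n,P}(g)$ is the set of all $X\in K$ with $\{i\le n:\gamma_i(g)\in X\}=P$. Since
\[
 \nu(W_{n,P}(g))=\sum_{P\sub Q\sub\{1,\dots,n\}}(-1)^{|Q\sm P|}\nu(J(s_Q(g))),
\]
the function $g\mapsto\nu(\phi\circ g)$ is measurable.
\end{proof}

We now recall the space $K_0$ of \cite[Section~2]{APR}. Let $\algb=\algb_\kappa$, where $\omega_1\le\kappa\le\con$, and let $\algb^+$ be the set of its nonzero elements. Take an independent family $(N_b)_{b\in\algb^+}$ of subsets of $\N$. Let $G_b\in\algb^\N$ be equal to $b$ on $N_b$ and to zero elsewhere. Then $K_0$ is the Stone space of the algebra generated by the elements $G_b$.

\begin{cor}\label{old}
The supremum norm and the map $g\mapsto g^2$ are measurable on $C(K_0)$, although no equivalent norm on $C(K_0)$ has a $w^*$-separable dual ball.
\end{cor}

\begin{proof}
By \cite[Lemma~2.3]{APR}, the map $\mathcal F\mapsto\{b:G_b\in\mathcal F\}$ identifies $K_0$ with the adequate family of all subsets of $\algb^+$ having the finite intersection property. By \cite[Theorem~2.1]{APR}, $K_0\in\cS$. So Theorem~\ref{adequate} applies.

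For the supremum norm the last assertion is proved in~\cite{APR}, and a small change of that argument covers all equivalent norms. Let $\nu_n\in B_{C(K_0)^*}$ for $n\in\N$, and let $\eps>0$. Extend $|\nu_n|$ to a nonnegative finitely additive measure on $\algb^\N$, and let $m_n(b)$ be its value at the constant sequence $b$. Then $|\nu_n|(G_b)\le m_n(b)$. By Fact~\ref{yh} there are functions $h_n\ge0$ of integral at most $1$ and a single $b_0\in\algb^+$ such that $m_n=h_n\lambda$ below $b_0$ for all $n$. Choose a cylinder $c$ with $0<\lambda(c)<\eps$, using coordinates on which neither $b_0$ nor any $h_n$ depends. Then $b:=b_0\cap c$ is nonzero and $m_n(b)<\eps$ for all $n$. So the characteristic function of $G_b$ has norm one, while every $\nu_n$ has modulus less than $\eps$ at it. Hence $\sup_n|\nu_n(\cdot)|$ is never an equivalent norm.
\end{proof}

\subsection{Measurability on a dense subspace}

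Problem~(B) of~\cite{APR} asks whether a norm must be weak Baire measurable once it is relatively measurable on a dense set, or on a dense linear subspace. The answer is negative, even for a Hilbert space.

\begin{remark}
Let $X:=\ell^2\oplus_2\ell^2([0,1/2])$. Its norm is not $\Ba(X,w)$-measurable, but it is relatively measurable on a dense linear subspace.
\end{remark}

\begin{proof}
The first assertion holds because $X^*$ is not $w^*$-separable. Let $v_t:=(t^n)_{n\ge0}$ and let $A$ be the linear span of the vectors $(v_t,e_t)$, $t\in[0,1/2]$. If $(a,b)\perp A$, then $b(t)=-\sum_na_nt^n$ is a continuous function with countable support. So $b=0$ and $a=0$, and $A$ is dense.

The vectors $v_t$ are linearly independent. Hence $v=\sum_{i\le k}c_iv_{t_i}$ is a one-to-one Borel function of the data $k$, $t_1<\dots<t_k$ and $c_1,\dots,c_k\ne0$. By the Lusin--Souslin theorem \cite[15.2]{Kec}, the data are a Borel function of $v$. So is the norm $(\|v\|^2+\sum_ic_i^2)^{1/2}$ of the element of $A$ with first component $v$.
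\end{proof}

\section{The limits of the embedding theorem}\label{sharp}

Every subspace of a space $C(K)$ with $K\in\cS$ has a $w^*$-separable dual and lies in some $L^\infty(\mu)$. In view of Theorem~\ref{embed}, one might expect these two conditions to be sufficient. They are not, even for isomorphic embeddings.

\begin{theo}\label{noembed}
There are a probability $\mu$ and a closed subspace $X$ of $L^\infty(\mu)$ such that $X^*$ is $w^*$-separable and $X$ is not isomorphic to a subspace of $C(K)$ for any $K\in\cS$.
\end{theo}

We need a variant of Bernstein approximation. Let $Q:=[-1,1]^\N$, and let $\cM$ be the closure in $C(Q)$ of the polynomials which have degree at most one in each variable.

\begin{lem}\label{bernstein}
Let $Z\sub Q$ be closed and nonempty. Suppose that for all $i\in\N$ and $\delta>0$ there are infinitely many $l$ such that $|z_l-z_i|\le\delta$ on $Z$. Then every $\phi\in C(Z)$ extends to some $P\in\cM$ with $\|P\|\le2\|\phi\|$.
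\end{lem}

\begin{proof}
By successive approximation, it is enough to find, when $\|\phi\|\le1$, some $P\in\cM$ with $\|P\|\le1$ and $|P-\phi|\le1/2$ on $Z$. Choose a continuous $\psi:[-1,1]^k\to[-1,1]$ with $|\phi(z)-\psi(z_1,\dots,z_k)|\le1/4$ on $Z$. Given $n$, take disjoint $n$-element sets $N_1,\dots,N_k$ such that $|z_l-z_i|\le1/n$ on $Z$ for $l\in N_i$. For $z\in Q$, let $\eta_l$ be independent signs with means $z_l$, and put
\[
 \bar\eta_i:=\frac1n\sum_{l\in N_i}\eta_l,\qquad P(z):=\E\,\psi(\bar\eta_1,\dots,\bar\eta_k).
\]
Then $P\in\cM$ and $\|P\|\le1$. On $Z$ we have $\E|\bar\eta_i-z_i|\le n^{-1/2}+n^{-1}$. Since $\psi$ is uniformly continuous, any large $n$ works.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{noembed}]
The space $X$ will be a pull-back in the manner of Johnson and Lindenstrauss~\cite{JL}.

\smallskip
{\sc Step 1.} Let $\Gamma:=\con\times[0,1]$. Since $|\algb_\Gamma|=\con$ and $\con$ has uncountable cofinality, we can list all nonzero elements of $\algb_\Gamma$, with repetitions, as $(b_\alpha)_{\alpha<\con}$ so that $b_\alpha$ depends only on coordinates in $\alpha\times[0,1]$. The functions $d_{\alpha,t}:=1_{b_\alpha}r_{\alpha,t}$ are pairwise orthogonal. Let $Y$ be their closed span in $L^\infty(\lambda)$, and put $c_{\alpha,t}(f):=\int fd_{\alpha,t}\,d\lambda$. If $f$ is a finite linear combination of these functions, then independence gives, for each $\alpha$,
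\[
 \sum_t|c_{\alpha,t}(f)|=\int f\prod_t\bigl(1+{\rm sgn}(c_{\alpha,t}(f))\,r_{\alpha,t}\bigr)\,d\lambda\le\|f\| .
\]
The resulting inequality extends to all $f\in Y$. Hence
\[
 Vf(\alpha,n):=2^{-n}\sum_tc_{\alpha,t}(f)\,t^n\qquad(\alpha<\con,\ n\ge0)
\]
defines a bounded operator $V:Y\to c_0(\con\times\omega)$. If $Vf=0$, then all moments of the measures $\sum_tc_{\alpha,t}(f)\delta_t$ vanish. So $f$ is orthogonal to every $d_{\alpha,t}$, and $f=0$.

Let $(A_{\alpha,n})$ be an almost disjoint family of infinite subsets of $\N$, and let $q:\ell^\infty\to\ell^\infty/c_0$ be the quotient map. Let $\iota:c_0(\con\times\omega)\to\ell^\infty/c_0$ be the isometric embedding with $\iota e_{\alpha,n}=q1_{A_{\alpha,n}}$. Define
\[
 X:=\{(u,f)\in\ell^\infty\oplus_\infty Y:qu=\iota Vf\}.
\]
This is a closed subspace of $\ell^\infty\oplus_\infty L^\infty(\lambda)$, which is the $L^\infty$ space of a probability. The coordinates of $u$ separate the points of $X$, so $X^*$ is $w^*$-separable. Note that $(u_{\alpha,t},d_{\alpha,t})\in X$, where
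\[
 u_{\alpha,t}:=\lambda(b_\alpha)\sum_{n\ge0}2^{-n}t^n1_{A_{\alpha,n}}.
\]
The map $t\mapsto u_{\alpha,t}$ is norm continuous and $\|u_{\alpha,t}\|\le2\lambda(b_\alpha)$.

\smallskip
{\sc Step 2.} Let $T:X\to C(K)$ be linear with $\delta\|x\|\le\|Tx\|\le\|x\|$, where $0<\delta\le1$, and let $(\nu_j)$ be a sequence in $P(K)$. We shall find a nonzero $g\in C(K)$ annihilated by every $\nu_j$.

Write $\nu_j=h_j\nu$ with $\nu\in P(K)$ and $h_j\in L^1(\nu)$. Since $L^\infty(\nu)$ is $1$-injective, the composition of $T$ with the natural map $C(K)\to L^\infty(\nu)$ extends to a contraction
\[
 S:\ell^\infty\oplus_\infty L^\infty(\lambda)\to L^\infty(\nu).
\]
For $h\in L^1(\nu)$ define $\varphi_h\in L^\infty(\lambda)^*$ by $\varphi_h(f):=\int hS(0,f)\,d\nu$. The set $\{\varphi_h:|h|\le1\}$ is weakly compact. Therefore its members are absolutely continuous with respect to a single nonnegative $m\in L^\infty(\lambda)^*$ (apply \cite[IV.9.2]{DS} on the Stone space of $\algb_\Gamma$). By density, the same holds for every $\varphi_h$.

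By Fact~\ref{yh} we can fix $\alpha$ such that $\lambda(b_\alpha)<\delta/4$ and $m$ is given by a density below $b_\alpha$. Each functional $f\mapsto\varphi_h(1_{b_\alpha}f)$ is then given by an element of $L^1(\lambda)$, which depends on countably many coordinates. Consequently,
\begin{equation}\label{countable}
 \{t:\varphi_h(d_{\alpha,t})\ne0\}\ \text{ is countable for every }h\in L^1(\nu).
\end{equation}

\smallskip
{\sc Step 3.} Put $y_t:=S(u_{\alpha,t},0)$ and $\xi_t:=S(0,d_{\alpha,t})$. We choose recursively a dense sequence $(t_n)$ of distinct points of $[0,1]$ such that
\begin{equation}\label{martingale}
 \int w\,\xi_{t_n}\,d\nu_j=0
\end{equation}
for all $j$ and all $w$ in the closed unital subalgebra of $L^\infty(\nu)$ generated by $\{y_t:t\in[0,1]\}$ and $\{\xi_{t_i}:i<n\}$. This subalgebra is separable, so by \eqref{countable} only countably many values of $t_n$ are excluded at each step.

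Let $g_n:=T(u_{\alpha,t_n},d_{\alpha,t_n})$. Then $\|g_n\|\le1$, $\|y_{t_n}\|\le1$, and $g_n=y_{t_n}+\xi_{t_n}$ holds $\nu$-almost everywhere. Expand a product of functions $g_n$ with distinct indices. Every term containing some $\xi_{t_n}$ has $\nu_j$-integral zero, by \eqref{martingale} applied to the largest such $n$. By linearity and density,
\begin{equation}\label{means}
 \int P((g_n)_n)\,d\nu_j=\int P((y_{t_n})_n)\,d\nu_j\quad\text{for all }P\in\cM,\ j\in\N.
\end{equation}

\smallskip
{\sc Step 4.} Almost everywhere, $(y_{t_n})_n$ takes values in the set $Z$ of all $z\in Q$ such that
\[
 |z_1|\le2\lambda(b_\alpha)\quad\text{and}\quad|z_l-z_i|\le\|u_{\alpha,t_l}-u_{\alpha,t_i}\|\ \text{ for all }i,l.
\]
Since $(t_n)$ is dense, Lemma~\ref{bernstein} applies to $Z$. It gives $P\in\cM$ with $P(z)=z_1$ on $Z$ and $\|P\|\le4\lambda(b_\alpha)<\delta$. The continuous function $g:=g_1-P((g_n)_n)$ is nonzero, because $\|g_1\|\ge\delta$. By \eqref{means}, $\nu_j(g)=0$ for every $j$. Hence $K\notin\cS$.
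\end{proof}

\subsection{Some open problems}

The following questions are not settled here.

\begin{enumerate}
\item[(A)] Does (c) imply (b)? In other words, if some equivalent norm on $C(K)$ is weak Baire measurable, must the supremum norm be so?
\item[(B)] Is there an intrinsic description of the subspaces of the spaces $C(K)$ with $K\in\cS$? Theorem~\ref{embed} gives one among the spaces which embed isomorphically into $\ell^\infty$, and Theorem~\ref{noembed} rules out its most obvious extension.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{APRBaire} A. Avil\'es, G. Plebanek and J. Rodr\'iguez, \emph{On Baire measurability in spaces of continuous functions}, J. Math. Anal. Appl. \textbf{398} (2013); arXiv:1208.2207.

\bibitem{APR} A. Avil\'es, G. Plebanek and J. Rodr\'iguez, \emph{A weak$^*$ separable $C(K)^*$ space whose unit ball is not weak$^*$ separable}, Trans. Amer. Math. Soc. \textbf{366} (2014). Numbering follows arXiv:1112.5710.

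\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}, Interscience, 1958.

\bibitem{Edg} G. A. Edgar, \emph{Measurability in a Banach space}, Indiana Univ. Math. J. \textbf{26} (1977), 663--677.

\bibitem{Fre} D. H. Fremlin, \emph{Measure Theory, Vol. 3: Measure Algebras}, Torres Fremlin, 2002.

\bibitem{JL} W. B. Johnson and J. Lindenstrauss, \emph{Some remarks on weakly compactly generated Banach spaces}, Israel J. Math. \textbf{17} (1974), 219--230.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Pel} A. Pe\l czy\'nski, \emph{Linear extensions, linear averagings, and their applications to linear topological classification of spaces of continuous functions}, Dissertationes Math. \textbf{58} (1968).

\bibitem{RodBalls} J. Rodr\'iguez, \emph{Weak Baire measurability of the balls in a Banach space}, Studia Math. \textbf{185} (2008), 169--176.

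\bibitem{RodOpen} J. Rodr\'iguez, \emph{Open problems in Banach spaces and measure theory}, arXiv:1607.07787.

\bibitem{TalFil} M. Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. \textbf{67} (1980), 13--43.

\bibitem{TalSep} M. Talagrand, \emph{S\'eparabilit\'e vague dans l'espace des mesures sur un compact}, Israel J. Math. \textbf{37} (1980), 171--180.

\bibitem{YH} K. Yosida and E. Hewitt, \emph{Finitely additive measures}, Trans. Amer. Math. Soc. \textbf{72} (1952), 46--66.

\end{thebibliography}

\end{document}
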